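\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tN}{\widetilde{\mathbb{N}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\intr}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Explicit recovery of rough planar inclusions and their conductivity}
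\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover planar conductivity inclusions from finite sections of their generalized polarization tensors (GPTs), with no boundary regularity. For any number of inclusions without holes and with contrasts of one sign, a Schur complement of the GPTs converges monotonically to the area moments of the contrast. This gives a closed formula for the conductivity of a homogeneous inclusion. We extend the conformal mapping formula of Choi, Helsing, Kang and Lim to every Jordan domain and prove that its finite sections converge, at an algebraic rate for Lipschitz domains. Inclusions with holes are recovered one layer at a time.
\end{abstract}

\section{Introduction}

A bounded, uniformly positive conductivity in the plane is determined by boundary measurements \cite{AP}. Inclusions can be reconstructed by probe, factorization and monotonicity methods \cite{BH,Garde,Ikehata}, which test points or sets against the data. Formulas that express the unknowns directly through the data are much rarer.

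The generalized polarization tensors (GPTs), which are the multipole coefficients of the perturbed potential \cite{AK}, are well suited to such formulas. They give the exterior conformal mapping of an insulating or perfectly conducting inclusion \cite{CKL,KLL,MR1}. Choi, Helsing, Kang and Lim \cite{CHKL} extended this to finite conductivity by factorizing the GPTs. Their inclusion is simply connected, and is either $C^{1,\alpha}$ or piecewise smooth, Lipschitz and star-shaped. They asked whether the formula holds for every Lipschitz inclusion. In their work the conductivity is only known to satisfy an implicit equation, and the passage from infinite matrices to finite sections is supported by experiments.

We answer their question and remove these restrictions.
\begin{itemize}
\item The factorization holds for every continuum with connected complement (Theorem \ref{thm:factor}). The inversion formula holds for every Jordan domain, and its finite sections converge (Theorem \ref{thm:jordan}).
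\item The conductivity is the limit of explicit rational functions of finitely many GPTs (Theorem \ref{thm:lambda}). For a Lipschitz Jordan domain, the conductivity and the boundary are recovered together at an algebraic rate (Theorem \ref{thm:rate}).
\item Connectedness is unnecessary. A Schur complement of the GPTs converges to the area moments of the contrast, even if the components have different conductivities on the same side of the background value (Theorem \ref{thm:moments}).
\item Holes destroy the moment formula. Nevertheless, the exterior conformal mapping of any bounded domain is an explicit limit (Theorem \ref{thm:outer}), and nested interfaces can be removed successively (Theorem \ref{thm:strip}).
\end{itemize}

The main tool is the Beurling transform, which replaces the layer potentials. It shows that one of the two GPT matrices is the Gram matrix of an inner product on polynomials, and that the quotient of their finite sections is a Galerkin compression for this inner product. When there are no holes, the compressed operator preserves the closure of the polynomials, so nothing is lost in the limit.

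Section 2 fixes the notation and Section 3 reviews earlier results. Section 4 treats the moments and the conductivity, Section 5 the conformal mapping, and Section 6 inclusions with holes. Section 7 concludes.

\section{Preliminary}
\subsection{Problem formulation}

We identify $\mathbb R^2$ with $\CC$ and normalize the background conductivity to $1$. Let $\sigma$ be measurable, bounded above and below by positive constants, and equal to $1$ outside a bounded set. Its \emph{contrast} is $\mu=(\sigma-1)/(\sigma+1)$, so that $\|\mu\|_\infty<1$. A \emph{homogeneous inclusion} $(E,\lambda)$ is a bounded measurable set $E$ of area $|E|>0$ with constant conductivity $\sigma_c\neq1$. In that case
\[
\mu=k\chi_E,\qquad k=\frac1{2\lambda},\qquad \lambda=\frac{\sigma_c+1}{2(\sigma_c-1)},\qquad |\lambda|>\frac12 .
\]

For a harmonic polynomial $H$, let $u_H\in H^1_{\rm loc}$ solve $\nabla\cdot\sigma\nabla u_H=0$ with $u_H-H=O(|z|^{-1})$. Define a complex bilinear form $M$ and the GPTs by
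\[
M(H,H')=\int(\sigma-1)\nabla u_H\cdot\nabla H'\,dA,\qquad
\NN^{(1)}_{ml}=M(z^m,z^l),\quad \NN^{(2)}_{ml}=M(\bar z^m,z^l)\quad(m,l\ge1).
\]
These are the multipole coefficients of $u_H-H$; see \cite{ADKL}. For a Lipschitz inclusion, Green's formula shows that they agree with the complex contracted GPTs of \cite{CHKL}, because the layer density used there equals $(\sigma_c-1)\p_\nu u_H|^-$.

We write $A_{[n]}$ for the leading $n\times n$ section of a matrix $A$, and $\ov A$, $A^T$, $A^*$ for its conjugate, transpose and adjoint. When $\NN^{(2)}_{[n]}$ is invertible, put
\begin{equation}\label{def:S}
\LL_n=\NN^{(1)}_{[n]}\big(\NN^{(2)}_{[n]}\big)^{-1},\qquad
\Sc_n=\big(I-\ov{\LL_n}\LL_n\big)\NN^{(2)}_{[n]}
=\NN^{(2)}_{[n]}-\ov{\NN^{(1)}_{[n]}}\Big(\ov{\NN^{(2)}_{[n]}}\Big)^{-1}\NN^{(1)}_{[n]} .
\end{equation}
These matrices involve only the data. Constants $C,c>0$ may depend on $\mu$ but never on $n$.

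\subsection{Faber polynomials and Grunsky coefficients}

A compact set is \emph{full} if its complement is connected. The \emph{hull} of a bounded set is the smallest full compact set containing it. A full continuum $K$ with more than one point has a unique exterior conformal mapping
\[
\Psi(w)=w+a_0+\sum_{m\ge1}a_mw^{-m}\quad\text{from }\{|w|>\gamma\}\text{ onto }\CC\setminus K .
\]
Set $\Phi=\Psi^{-1}$. The Faber polynomials $F_m(z)=\sum_{j=0}^mp_{mj}z^j$ are defined by
\[
F_m(\Psi(w))=w^m+\sum_{l\ge1}c_{ml}w^{-l}.
\]
Each $F_m$ is monic and depends only on $a_0,\dots,a_{m-1}$, and $c_{m1}=ma_m$. The Grunsky matrix $G=(g_{ml})$, where $g_{ml}=\sqrt{l/m}\,c_{ml}\gamma^{-m-l}$, is symmetric. We put $P=(p_{mj})_{m,j\ge1}$ and $D=\operatorname{diag}(\sqrt m\,\gamma^m)$.

A Lipschitz Jordan curve is a quasicircle. If $\p K$ is a quasicircle, then $\|G\|_{\ell^2\to\ell^2}<1$ and $\Psi$ extends quasiconformally to the plane \cite[Section 9.4]{Pom}. In particular, $\Psi$ is then H\"older continuous up to $|w|=\gamma$.

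\subsection{The Beurling transform}

Let $\la f,g\ra=\int f\bar g\,dA$, with norm $\|\cdot\|$. Functions on subsets of $\CC$ are extended by zero. The Beurling transform
\[
\cB f(z)=-\frac1\pi\,p.v.\!\int\frac{f(w)}{(z-w)^2}\,dA(w)
\]
is unitary on $L^2$ and bounded on $L^r$ for $1<r<\infty$. It satisfies $\bar\p\cB f=\p f$, and $\cB\bar\p v=\p v$ whenever $\nabla v\in L^2$ \cite[Chapter 4]{AIM}. Hence $Jf=\cB\bar f$ is an antilinear isometry of $L^2(\CC)$ with
\begin{equation}\label{J}
J\p v=\p\bar v,\qquad J^2=I,\qquad \la Jf,g\ra=\la Jg,f\ra .
\end{equation}
If a real vector field $(v_1,v_2)$ is identified with $v_1-iv_2$, then $J=I$ on gradients and $J=-I$ on divergence-free fields.

The next two lemmas are classical in substance; the density of polynomials goes back to \cite{Sin}. We include proofs because no regularity is assumed.

\begin{lemma}\label{lem:sobolev}
Let $U\ne\emptyset$ be open and connected. If $v\in H^1_{\rm loc}(\CC)$, $\nabla v\in L^2$ and $v=0$ a.e.\ on $U$, then $\nabla v_j\to\nabla v$ in $L^2$ for some $v_j\in C_c^\infty(\CC\setminus\ov U)$.
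\end{lemma}
\begin{proof}
After truncating the values of $v$ and multiplying by logarithmic cutoffs, we may assume that $v$ has compact support. For $x\in\p U$ and $r<\frac12\operatorname{diam}U$, the circle $|z-x|=r$ contains an arc of $U$. The one-dimensional Poincar\'e inequality on these circles gives $\int_{B(x,r)}|v|^2\le Cr^2\int_{B(x,r)}|\nabla v|^2$. By a covering with bounded overlap, the integral of $|v|^2$ over the $2\delta$-neighborhood of $\p U$ is $O(\delta^2)$.

Let $\zeta_\delta=\min\{1,(\delta^{-1}\operatorname{dist}(\cdot,U)-1)_+\}$. The functions $\zeta_\delta v\in H_0^1(\CC\setminus\ov U)$ are then bounded in $H^1$ and tend to $v$ in $L^2$. Since $H_0^1(\CC\setminus\ov U)$ is weakly closed, it contains $v$.
\end{proof}

For a full compact set $K$, let $\cA(K)$ consist of the functions in $L^2(K)$ that are holomorphic in $\intr K$. Let $\cP$ be the orthogonal projection of $L^2(K)$ onto $\cA(K)$, and put $\cP^\perp=I-\cP$. For a measurable set $E$, write $T_E=\chi_EJ\chi_E$.

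\begin{lemma}\label{lem:inv}
The polynomials are dense in $\cA(K)$. The operator $T_K$ commutes with $\cP$ and is an isometric involution on the range of $\cP^\perp$.
\end{lemma}
\begin{proof}
Let $g\in L^2(K)$ be orthogonal to the polynomials, and put $v(z)=\frac1\pi\int g(w)(\bar z-\bar w)^{-1}dA(w)$. Then $\nabla v\in L^2$ and $\p v=g$. The function $v$ vanishes near infinity, hence on the connected set $\CC\setminus K$. By Lemma \ref{lem:sobolev}, $g=\lim\p v_j$ with $v_j\in C_c^\infty(\intr K)$. Thus $g\perp\cA(K)$, which proves the density. Moreover, $Jg=\lim\p\ov{v_j}$ vanishes off $K$ and is orthogonal to $\cA(K)$. So $J$ preserves the range of $\cP^\perp$, and the symmetry in \eqref{J} shows that $T_K$ preserves $\cA(K)$.
\end{proof}

Put $Sf=J(\mu f)$. On $L^2(K)$, for any compact $K$ outside which $\mu$ vanishes, $S$ has norm at most $\|\mu\|_\infty$. The operator $R=(I-S^2)^{-1}$ is complex linear. Let $Z_m=mz^{m-1}$.

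\begin{lemma}\label{lem:rep}
For all polynomials $h,\ell$ in $z$,
\begin{gather}
M(\Re h,\Re\ell)=2\Re\la\mu(I+S)^{-1}h',\ell'\ra,\label{rep1}\\
\NN^{(2)}_{ml}=4\la\mu Z_l,RZ_m\ra,\qquad \NN^{(1)}_{ml}=-4\la\mu Z_l,RSZ_m\ra.\label{rep2}
\end{gather}
\end{lemma}
\begin{proof}
Let $e=2\p u_{\Re h}$ and $f=(\sigma+1)e/2$, so that $\mu f=(\sigma-1)e/2$. The field $e-h'$ is a gradient and $\sigma e-h'$ is divergence free, and both lie in $L^2$. Hence
\[
2J(\mu f)=-(\sigma e-h')-(e-h')=2h'-2f,
\]
which gives \eqref{rep1}. Since $(I+S)^{-1}=R-RS$, we can rewrite \eqref{rep1} as
\[
\Re\big(M(h,\ell)+M(\bar h,\ell)\big)=4\Re\la\mu\ell',(R-RS)h'\ra.
\]
Replacing $\ell$ by $i\ell$ removes the real parts. Separating the parts linear and antilinear in $h$ gives \eqref{rep2}.
\end{proof}

By \eqref{rep2}, replacing $\mu$ by $-\mu$ preserves $\NN^{(1)}$ and reverses the signs of $\NN^{(2)}$, $\LL_n$ and $\Sc_n$. This is Keller's duality \cite{Keller}. All our formulas are compatible with it, so \emph{in proofs we take a contrast of one sign to be nonnegative}.

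\section{Previous studies}
\subsection{Conformal mapping recovery for finite conductivity}

Let $\Om$ be a Jordan domain that is either $C^{1,\alpha}$, or Lipschitz, piecewise smooth without cusps and star-shaped with respect to $a_0$. It is proved in \cite{CHKL} that
\begin{equation}\label{factor}
P\,\NN^{(1)}P^T=4\pi\,DGXD,\qquad \ov P\,\NN^{(2)}P^T=8\pi\lambda\,DXD,
\end{equation}
where $X=(I-\ov GG)(4\lambda^2I-\ov GG)^{-1}$. To cancel $X$, that paper introduces modified GPTs. Their finite versions, for a real parameter $t$, are
\begin{equation}\label{modified}
\tN^{(2)}_n(t)=\big(I-4t^2\,\ov{\LL_n}\LL_n\big)^{-1}\Sc_n,\qquad \tN^{(1)}_n(t)=\LL_n\tN^{(2)}_n(t).
\end{equation}
The main theorem of \cite{CHKL} states that the corresponding infinite matrices, at $t=\lambda$, satisfy
\begin{gather}
\gamma^2=\frac t{2\pi}\tN^{(2)}_{11},\qquad a_0=\frac{\tN^{(2)}_{12}}{2\tN^{(2)}_{11}},\qquad
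a_m=\frac{t^2}{\pi m}\sum_{j=1}^mp_{mj}\tN^{(1)}_{j1},\label{inversion}\\
t=\pi\,\frac{\tN^{(2)}_{11}\tN^{(2)}_{22}-\tN^{(2)}_{12}\tN^{(2)}_{21}}{(\tN^{(2)}_{11})^3}.\label{fixed}
\end{gather}
There $\lambda$ is computed by fixed-point iteration in \eqref{fixed}. This step can fail even for an ellipse.

\begin{example}
Let $\Psi(w)=w+q/w$ with $\gamma=1$ and $0<q<1$. Then $G=\operatorname{diag}(q^m)$, and by \eqref{factor} the right-hand side of \eqref{fixed} is
\[
\lambda\,\frac{(1-q^4)(1-\tau^2q^2)^2}{(1-q^2)^2(1-\tau^2q^4)},\qquad \tau=t/\lambda .
\]
The quotient vanishes at $\tau=q^{-1}$ and tends to $+\infty$ as $\tau\uparrow q^{-2}$, so \eqref{fixed} has a second solution. For $q=1/2$, the derivative at $t=\lambda$ is $-6/5$, so the true value repels the iteration.
\end{example}

\subsection{Area bounds, moments and several inclusions}

The Hashin--Shtrikman inequality bounds the area of an inclusion by its first-order tensor. Among simply connected Lipschitz domains it is an equality only for ellipses \cite{KM}. For several perfect conductors, Munnier and Ramdani \cite{MR2} proposed a reduction to a harmonic moment problem and justified it for special configurations. Choi and Lim \cite{CL} recently factorized the tensors of several analytic inclusions by means of Faber--Walsh polynomials, in a study of the forward problem. Reconstruction from given area moments is developed in \cite{GPSS}.

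The action of $T_K$ on holomorphic functions, and its relation to $G$, go back to Bergman and Schiffer \cite{BSch}. Ando, Kang, Miyanishi and Putinar \cite{AKMP} study its polynomial compressions and their residual Gram matrices. Identity \eqref{residual} below is of that type, but it is taken in the inner product supplied by the measurements.

\section{Reconstruction of the moments and the conductivity}
\subsection{Finite sections as Galerkin matrices}

Let $\mu\ge0$ be nonzero, and put $[f,g]=\int\mu f\bar g\,dA$, with norm $\|\cdot\|_\mu$. On $L^2(\mu)$ we have $\|S\|\le\|\mu\|_\infty$ and $[Sf,g]=[Sg,f]$. Hence $S^2\ge0$, and
\[
(f,g)=[Rf,g]
\]
is an equivalent inner product for which $(Sf,g)=(Sg,f)$. By \eqref{rep2},
\begin{equation}\label{gram}
\NN^{(2)}_{ml}=4(Z_l,Z_m),\qquad \NN^{(1)}_{ml}=-4(Z_l,SZ_m).
\end{equation}
In particular, every $\NN^{(2)}_{[n]}$ is positive definite.

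Let $V_n$ be the space of polynomials of degree less than $n$, and let $\cH$ be the closure of $\bigcup V_n$ in $L^2(\mu)$. Write $d_n(f)$ for the distance from $f$ to $V_n$ in $L^2(\mu)$. Let $\Pi_n$ be the $(\cdot,\cdot)$-orthogonal projection onto $V_n$, and set $S_n=\Pi_nS|_{V_n}$. In the basis $Z_1,\dots,Z_n$, \eqref{gram} shows that $S_n$ acts by
\begin{equation}\label{coord}
x\longmapsto-\big(\NN^{(2)}_{[n]}\big)^{-1}\ov{\NN^{(1)}_{[n]}}\,\bar x=-\LL_n^*\bar x .
\end{equation}
The matrix of $S_n^2$ is therefore $(\NN^{(2)}_{[n]})^{-1}\ov{\LL_n}\LL_n\NN^{(2)}_{[n]}$. It follows that
\[
(\Sc_n)_{ml}=4[Z_l,Z_m]_n,\qquad\text{where}\quad [p,q]_n=((I-S_n^2)p,q)=(p,q)-(S_nq,S_np).
\]
On the other hand, $[p,q]=((I-S^2)p,q)=(p,q)-(Sq,Sp)$. Subtracting, we obtain the basic identity
\begin{equation}\label{residual}
[p,q]_n-[p,q]=\big((I-\Pi_n)Sq,(I-\Pi_n)Sp\big),\qquad p,q\in V_n .
\end{equation}

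\subsection{Moment formula}

\begin{definition}
A nonzero contrast $\mu$ of one sign is \emph{admissible} if there is a full compact set $K$ such that $\mu$ vanishes off $K$ and is constant, possibly zero, on each component of $\intr K$.
\end{definition}

The basic example is a finite union of Jordan domains with disjoint closures, whose constant conductivities are all above, or all below, $1$. Infinitely many components and boundaries of positive area are also allowed.

\begin{theorem}\label{thm:moments}
If $\mu$ is admissible, then for all $m,l\ge1$
\begin{equation}\label{moments}
\lim_{n\to\infty}(\Sc_n)_{ml}=4ml\int\mu(z)\,\bar z^{m-1}z^{l-1}\,dA .
\end{equation}
Each fixed leading block of $\Sc_n$ is monotone in $n$ as a Hermitian matrix. The Fourier transform of $\mu$, which determines the inclusions and all their conductivities, is
\begin{equation}\label{fourier}
\int\mu(z)\,e^{-i(\xi z+\bar\xi\bar z)}dA=\lim_{n\to\infty}\sum_{m,l=1}^n\frac{(-i\bar\xi)^{m-1}(-i\xi)^{l-1}}{4\,m!\,l!}\,(\Sc_n)_{ml},\qquad\xi\in\CC.
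\end{equation}
\end{theorem}
\begin{proof}
If $p$ is a polynomial, then $\mu p\in\cA(K)$. By Lemma \ref{lem:inv}, $Sp=T_K(\mu p)$ belongs to $\cA(K)$ and is a limit of polynomials in $L^2(K)$, hence in $L^2(\mu)$. Thus $S\cH\subset\cH$. By \eqref{residual},
\[
[p,p]_n-[p,p]=\min_{q\in V_n}(Sp-q,Sp-q)\downarrow0 .
\]
This proves the monotonicity and, by polarization, \eqref{moments}. If $K\subset\{|z|\le r\}$, then $|(\Sc_n)_{ml}|\le Cml\,r^{m+l}$. So \eqref{fourier} follows by dominated convergence.
\end{proof}

\begin{remark}
The right-hand side of \eqref{moments} is the linearization of $\NN^{(2)}$ at $\mu=0$. Thus the Schur complement removes the nonlinearity exactly, at any finite contrast. For a homogeneous inclusion, $\frac\lambda2(\Sc_n)_{11}$ decreases to $|E|$, and the case $n=1$ is the Hashin--Shtrikman bound.

The sign condition cannot be dropped. The reflection $z\mapsto-z$ multiplies $\NN^{(2)}_{ml}$ by $(-1)^{m+l}$. If $\mu(-z)=-\mu(z)$, it also multiplies it by $-1$, so $\NN^{(2)}_{[n]}$ is singular for every odd $n$.
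\end{remark}

\subsection{Formula for the conductivity}

For $n\ge2$, define $b^{(1)},b^{(2)},x\in\CC^n$ by
\[
b^{(j)}_m=\frac m{m+j}\,(\Sc_{n+2})_{m+j,1},\qquad x=\Sc_n^{-1}b^{(1)},
\]
and set
\begin{equation}\label{lambda}
\lambda_n=\pi\,\frac{(\Sc_n)_{22}-4x^*b^{(1)}}{(\Sc_n)_{11}^2+8\pi\Re\big\{x^T\LL_nb^{(1)}-(\LL_nb^{(2)})_1\big\}} .
\end{equation}
This is a rational function of the GPTs of order at most $n+2$ and their conjugates.

\begin{theorem}\label{thm:lambda}
Let $(E,\lambda)$ be a homogeneous inclusion with admissible contrast, and suppose that $E$ contains a disk. Then $\lambda_n$ is defined for all large $n$, and $\lambda_n\to\lambda$. More precisely, if $\beta$ is the orthogonal projection of $\bar z$ onto $\cH$ in $L^2(E)$, then
\[
|\lambda_n-\lambda|\le C\eta_n,\qquad \eta_n:=d_n(S1)+d_n(Sz)+d_n(\beta)+d_n(S\beta)\to0 .
\]
\end{theorem}
\begin{proof}
\emph{Step 1: an identity for $k$.} Since $\chi_E\cA(K)\subset\cA(K)$, we have $\cH=\chi_E\cA(K)$. The operator $S=kT_E$ preserves $\cH$ and, by symmetry, its orthogonal complement. In particular, $\eta_n\to0$. Put $\omega=\bar z-\beta$. It is nonzero because $E$ contains a disk.

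On each component of $\intr K$ contained in $E$ we have $\bar\p\cB(z\chi_E)=1$. Hence $T_E\bar z-\bar z\in\cH$, and projecting onto $\cH^\perp$ gives
\begin{equation}\label{omega}
T_E\omega=\omega .
\end{equation}
The kernel of $\cB$ shows that $(T_E\bar z-zT_E1)(z)=\frac1\pi\int_E(z-w)^{-1}dA(w)$ on $E$. Symmetrizing in $z$ and $w$, we get
\[
[S\bar z-zS1,\bar z]=\frac{k^2}\pi\int_E\int_E\frac z{z-w}\,dA(w)\,dA(z)=\frac{[1,1]^2}{2\pi}.
\]
By \eqref{omega}, $[S\bar z,\bar z]=[zS\beta,1]+k[\omega,\omega]$. Therefore
\begin{equation}\label{virial}
k[\omega,\omega]=\frac{[1,1]^2}{2\pi}+\Re[1,z^2S1-zS\beta],\qquad [\omega,\omega]=[z,z]-[1,z\beta].
\end{equation}

\emph{Step 2: finite sections.} If $q=\sum y_mZ_m\in V_n$, then $y^*b^{(j)}=4[1,z^jq]_{n+2}$. So $\beta_n=\sum x_mZ_m$ satisfies $[\beta_n,q]_n=[1,zq]_{n+2}$ for all $q\in V_n$. Using \eqref{coord}, we also have
\begin{equation}\label{three}
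\begin{gathered}
x^*b^{(1)}=4[1,z\beta_n]_{n+2},\qquad x^T\LL_nb^{(1)}=-4[1,zS_n\beta_n]_{n+2},\\
(\LL_nb^{(2)})_1=-4[1,z^2S_n1]_{n+2}.
\end{gathered}
\end{equation}
By \eqref{residual}, for $p,q\in V_n$,
\begin{equation}\label{consist}
[q,q]_n\ge\|q\|_\mu^2,\qquad |[p,q]_n-[p,q]|\le C\,d_n(Sp)\|q\|_\mu .
\end{equation}
Let $p\in V_n$ be the best approximation to $\beta$. Then $d_n(Sp)\le\eta_n$. Since $[1,zq]=[\beta,q]$, \eqref{consist} gives $|[\beta_n-p,q]_n|\le C\eta_n\|q\|_\mu$ for all $q\in V_n$. Taking $q=\beta_n-p$, we find $\|\beta_n-\beta\|_\mu\le C\eta_n$. Hence
\[
\|S_n\beta_n-S\beta\|_\mu+\|S_n1-S1\|_\mu\le C\eta_n .
\]
By \eqref{virial}--\eqref{consist}, the numerator of the fraction in \eqref{lambda} is $16[\omega,\omega]+O(\eta_n)$, and its denominator is $32\pi k[\omega,\omega]+O(\eta_n)$. Thus $\lambda_n=1/(2k)+O(\eta_n)$.
\end{proof}

For a smooth simply connected domain, $\int_E|\omega|^2dA$ is the torsional rigidity \cite{FL}. So \eqref{lambda} compares two expressions for the rigidity that carry different powers of $k$.

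\section{Reconstruction of a Jordan inclusion}

We state the three results of this section first and prove them in the following subsections.

\begin{theorem}\label{thm:factor}
Let $K$ be a full continuum of positive area and let $|\lambda|>1/2$. The GPTs of $(K,\lambda)$ satisfy \eqref{factor}. In particular, \eqref{factor} holds for every Jordan domain whose boundary has zero area.
\end{theorem}

Given $n\ge2$ and $t$, insert the finite matrices \eqref{modified} in \eqref{inversion}. At each step, compute $p_{mj}$ from the coefficients already found. Denote the results by $\gamma_n,a_{0,n},\dots,a_{n,n}$, and put
\[
\Psi_n(w)=w+\sum_{m=0}^na_{m,n}w^{-m}.
\]
This is the shape reconstruction scheme of \cite{CHKL}.

\begin{theorem}\label{thm:jordan}
Let $\Om$ be any bounded Jordan domain, with exterior mapping $\Psi$. Let $(E,\lambda)$ be a homogeneous inclusion with $\Om\subset E\subset\ov\Om$, and take $t=\lambda$. Then the matrices \eqref{modified} exist for every $n$, and they converge entrywise to matrices satisfying
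\begin{equation}\label{limit}
\ov P\,\tN^{(2)}P^T=\frac{2\pi}\lambda D^2,\qquad P\,\tN^{(1)}P^T=\frac\pi{\lambda^2}DGD .
\end{equation}
Consequently \eqref{inversion} holds. Moreover, $\gamma_n\uparrow\gamma$, and $\Psi_n\to\Psi$ uniformly on $|w|\ge r$ for every $r>\gamma$.
\end{theorem}

The value of $\lambda$ needed here is supplied by Theorem \ref{thm:lambda}. For Lipschitz domains the two limits can be taken together.

\begin{theorem}\label{thm:rate}
Let $\Om$ be a bounded Lipschitz Jordan domain, and let $\alpha$ be a H\"older exponent of $\Psi$. For the inclusion $(\Om,\lambda)$, take $t=\lambda_n$. There is $\theta>0$ such that, for each fixed $s\in(0,\theta/2)$ and all large $n$,
\[
|\lambda_n-\lambda|+|\gamma_n-\gamma|\le Cn^{-\theta},\qquad
\max_{|\zeta|=1}\big|\Psi_n\big((\gamma_n+n^{-s})\zeta\big)-\Psi(\gamma\zeta)\big|\le Cn^{-\alpha s}.
\]
The error in the area has the exact order
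\begin{equation}\label{area}
c\sum_{m>n}\frac{m|a_m|^2}{\gamma^{2m}}\le\frac\lambda2(\Sc_n)_{11}-|\Om|\le C\sum_{m>n}\frac{m|a_m|^2}{\gamma^{2m}},\qquad n\ge1.
\end{equation}
\end{theorem}

\subsection{Proof of the matrix factorizations}

Let $K$ be a full continuum of positive area. Put
\[
f_m=\frac{F_m'}{\sqrt{\pi m}\,\gamma^m}\,\chi_K,\qquad e_m=\frac{\gamma^m(\Phi^{-m})'}{\sqrt{\pi m}}\,\chi_{\CC\setminus K},
\]
and let $U_ix=\sum x_mf_m$ and $U_ex=\sum x_me_m$. The $e_m$ are orthonormal, by the change of variable $w=\Phi(z)$. The Gram identity in the next lemma is known; see \cite[Lemma 2.1]{BS}, where it is traced to K\"uhnau and others.

\begin{lemma}\label{lem:faber}
We have $U_i^*U_i=I-\ov GG$ and, for $x\in\ell^2$,
\begin{equation}\label{Jfaber}
JU_e\bar x=U_ix+U_eGx,\qquad JU_ix=-U_i\ov{Gx}+U_e\ov{(I-\ov GG)x}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\Phi^m-\gamma^{2m}\ov\Phi^{\,-m}$ tends to zero at $\p K$ and has finite Dirichlet integral near $K$. Its extension $\phi$ by zero therefore lies in $H^1_{\rm loc}$, with $\nabla\phi=0$ a.e.\ on $K$. The function $v=F_m-\phi$ has $\nabla v\in L^2$, and the identity $J\p\bar v=\p v$ reads
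\[
Je_m=f_m+\sum_lg_{ml}e_l .
\]
This is the first formula in \eqref{Jfaber} for finite sequences. Since $J$ is an isometry, $\|U_ix\|^2+\|Gx\|^2=\|x\|^2$. This proves the Gram identity and the extension to $\ell^2$. Applying $J$ to the first formula gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By \eqref{Jfaber}, $SU_ix=-kU_i\ov{Gx}$, and hence $RU_i=U_i(I-k^2\ov GG)^{-1}$. With the Gram identity, this gives $(f_l,f_m)=k^{-1}X_{ml}$ and $(f_l,Sf_m)=-(GX)_{ml}$. Now use \eqref{gram} and $F_m'=\sum_jp_{mj}Z_j$.
\end{proof}

\subsection{Proof of the inversion formula}

Let $K=\ov\Om$, $T=T_E$ and $T_n=S_n/k$. The operator $T$ commutes with $R$. It is therefore a self-adjoint contraction for both real inner products $\Re\la\cdot,\cdot\ra$ and $\Re(\cdot,\cdot)$.

We claim that $\|T_n\|<1$ for the second of these. Otherwise $T_nq=\pm q$ for some nonzero $q\in V_n$, and then $Tq=\pm q$. As $J$ is an isometry, $J(\chi_Eq)$ vanishes off $E$. Its expansion at infinity gives $\int_E\bar qz^jdA=0$ for all $j\ge0$. So $q=0$, a contradiction.

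It follows that
\[
\Lambda_{n,t}=(I-S_n^2)(I-4t^2S_n^2)^{-1}
\]
exists at $t=\lambda$, and so do the matrices \eqref{modified}. Whenever $\Lambda_{n,t}$ exists, define a Hermitian matrix $A_n$ and a symmetric matrix $B_n$ by
\begin{equation}\label{AB}
(A_n)_{ml}=k^{-1}(\Lambda_{n,t}f_l,f_m),\qquad (B_n)_{ml}=-k^{-1}(\Lambda_{n,t}f_l,Tf_m),\qquad m,l\le n.
\end{equation}
By \eqref{gram} and \eqref{coord}, with $P$ and $D$ replaced by their sections,
\begin{equation}\label{AB2}
\ov P\,\tN^{(2)}_n(t)P^T=4\pi k\,DA_nD,\qquad P\,\tN^{(1)}_n(t)P^T=4\pi k^2DB_nD .
\end{equation}
Let $\hat a_{m,n}=\frac{t^2}{\pi m}\sum_jp_{mj}(\tN_n^{(1)}(t))_{j1}$, formed with the \emph{true} Faber coefficients. Then
\begin{equation}\label{coeff}
\gamma_n^2=\frac t\lambda\gamma^2(A_n)_{11},\qquad a_{0,n}=a_0+\frac{\gamma(A_n)_{12}}{\sqrt2\,(A_n)_{11}},\qquad
\hat a_{m,n}=\frac{t^2}{\lambda^2}\frac{\gamma^{m+1}}{\sqrt m}(B_n)_{m1},
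\end{equation}
whereas $a_m=\gamma^{m+1}g_{m1}/\sqrt m$. The next lemma controls the effect of using computed Faber coefficients. Put
\[
\epsilon_n(w)=\Psi(w)-w-a_{0,n}-\sum_{m=1}^n\hat a_{m,n}w^{-m}.
\]

\begin{lemma}\label{lem:rouche}
Suppose that $|\epsilon_n|\le\eta<\delta\le1$ on $|w|\ge\gamma+\delta$. For every $|w|\ge\gamma+3\delta$ there is $w'$ with $|w'-w|\le\eta$ and
\[
|\Psi_n(w)-\Psi(w')|\le C\delta^{-1}e^{-cn\delta},
\]
where $C$ and $c$ depend only on $\Psi$.
\end{lemma}
\begin{proof}
On a large circle, $\frac1{2\pi i}\oint F_m'\Phi^{-l}dz=m\delta_{ml}$. Hence
\begin{equation}\label{lagrange}
\sum_{l\ge1}\rho_l\Phi^{-l}=\sum_{j\ge1}\tau_jz^{-j}\quad\Longrightarrow\quad m\rho_m=\sum_{j=1}^mj\,p_{mj}\tau_j .
\end{equation}
This holds for any normalized mapping that is univalent near infinity, with its own Faber coefficients. Set
\[
\Phi_n=\Phi+\epsilon_n\circ\Phi=z-a_{0,n}-\sum_{m=1}^n\hat a_{m,n}\Phi^{-m}=:z-a_{0,n}-\sum_{j\ge1}\tau_jz^{-j}.
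\]
By \eqref{lagrange} and the triangularity of $P$, $j\tau_j=\frac{t^2}\pi(\tN^{(1)}_n(t))_{j1}$ for $j\le n$. Write $\Phi_n^{-1}(w)=w+a_{0,n}+\sum\rho_lw^{-l}$ near infinity. Then $\sum\rho_l\Phi_n^{-l}=\sum\tau_jz^{-j}$. So \eqref{lagrange}, applied to $\Phi_n$, shows that $\rho_1,\dots,\rho_n$ obey the recursion defining $a_{1,n},\dots,a_{n,n}$. Thus $\Psi_n$ is a partial sum of the Laurent series of $\Phi_n^{-1}$.

For $|w|\ge\gamma+2\delta$, Rouch\'e's theorem gives a unique solution of $w'+\epsilon_n(w')=w$ with $|w'-w|<\delta$. It is holomorphic in $w$ and satisfies $|w'-w|\le\eta$. Hence $\Psi(w')$ continues $\Phi_n^{-1}(w)$ to this region, and $|\Psi(w')-w|\le C$ there. For $|w|\ge\gamma+3\delta$, Cauchy's estimates bound the tail of the series by $C\sum_{m>n}\big(\frac{\gamma+2\delta}{\gamma+3\delta}\big)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
\emph{Step 1: monotonicity.} Fix a finite sequence $x$, let $p=U_ix$, and take $n$ with $p\in V_n$. Put $Q_n(x)=x^*A_nx+\Re(x^TB_nx)$. Since $4\lambda^2S_n^2=T_n^2$,
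\[
kQ_n(x)=\Re\big((I-k^2T_n^2)(I+T_n)^{-1}p,p\big)\ge0 .
\]
The identity $\frac{1-k^2y^2}{1+y}=k^2(1-y)+\frac{1-k^2}{1+y}$ turns this into
\[
kQ_n(x)=k^2\Re((I-T)p,p)+(1-k^2)\max_{q\in V_n}\Re(2p-(I+T)q,q).
\]
Thus $Q_n(x)$ is nondecreasing in $n$.

Let $\nu$ be the spectral measure of $T$ at $p$ in the real Hilbert space $L^2(E)$. The contrast is admissible, so $\cH$ reduces $T$. The maximum therefore increases to $k\int(1+y)^{-1}(1-k^2y^2)^{-1}d\nu(y)$. Hence
\begin{equation}\label{sup}
\lim_{n\to\infty}Q_n(x)=\int\frac{d\nu(y)}{1+y}=\sup_{q\in L^2(E)}\Re\la2p-(I+J)q,q\ra .
\end{equation}

\emph{Step 2: the value of the limit.} Put $\xi=U_e\bar x$ and $\psi=\xi+J\xi$. Then $J\psi=\psi$. By \eqref{Jfaber}, $\psi=p$ on $K$ and $\frac12\|\psi\|^2=\|x\|^2+\Re(x^TGx)$. For $q\in L^2(E)$,
\[
\Re\la2p-(I+J)q,q\ra=\tfrac12\|\psi\|^2-\tfrac12\|\psi-(I+J)q\|^2 .
\]
We show that $\psi$ lies in the closure of $(I+J)L^2(E)$, which is a real subspace of the gradient fields. Let $g=Jg$ be orthogonal to this subspace for $\Re\la\cdot,\cdot\ra$. Then $g=0$ a.e.\ on $E$. Write $g=\p v$ with $v$ real. As $\Om$ is connected, we may take $v=0$ on $\Om$. Lemma \ref{lem:sobolev} gives $g=\lim\p v_j$ with $v_j\in C_c^\infty(\CC\setminus K)$. Since $\xi$ is holomorphic off $K$, we get $\la g,\xi\ra=0$. Thus $\Re\la g,\psi\ra=2\Re\la g,\xi\ra=0$, as required. By \eqref{sup},
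\[
Q_n(x)\uparrow\|x\|^2+\Re(x^TGx).
\]

\emph{Step 3: conclusion.} Apply this to $x$ and $ix$. We obtain $x^*A_nx\uparrow\|x\|^2$, and $A_n\to I$ and $B_n\to G$ entrywise. With \eqref{AB2} and \eqref{coeff}, this proves \eqref{limit}, \eqref{inversion} and $\gamma_n\uparrow\gamma$.

Since $Q_n\ge0$, we also have $|\Re(x^TB_nx)|\le x^*A_nx\le\|x\|^2$, so $\|B_n\|\le1$. By \eqref{coeff} and dominated convergence, $\epsilon_n\to0$ uniformly on $|w|\ge\gamma+\delta$ for each $\delta>0$. Lemma \ref{lem:rouche} now gives the convergence of $\Psi_n$.
\end{proof}

\subsection{Proof of the rates for a Lipschitz inclusion}

Now $\kappa=\|G\|<1$. By Lemma \ref{lem:faber}, $U_i$ is an isomorphism of $\ell^2$ onto $\cH$, and $T^2U_i=U_i\ov GG$. Hence $T|_\cH$ has norm $\kappa$ in both inner products, and $\|T_n\|\le\kappa$. Let $\cH_+$ consist of the elements of $\cH$ that lie in $L^r(\Om)$ for some $r>2$.

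\begin{lemma}\label{lem:approx}
The operators $T$ and $(I\pm T)^{-1}$ preserve $\cH_+$. For each $f\in\cH_+$ there is $\theta>0$ with $d_n(f)=O(n^{-\theta})$.
\end{lemma}
\begin{proof}
If $f\in\cH\cap L^r$ with $2<r<\infty$, then $\|T^jf\|\le\kappa^j\|f\|$ and $\|T^jf\|_{L^r}\le C^j\|f\|_{L^r}$. By H\"older's inequality, $T^jf$ decays geometrically in $L^{r'}$ for some $r'>2$. Summing the Neumann series proves the first assertion.

Write $f=U_ix$ and let $g=(I-T^2)^{-1}f\in\cH_+$. Then $Jg\in L^r(\CC)$ for some $r>2$, and $Jg=U_e\bar x$ off $K$ by \eqref{Jfaber}. On the collar $O_n=\{\gamma<|\Phi|<\gamma(1+1/n)\}$ the $e_m$ are orthogonal, and
\[
\int_{O_n}|e_m|^2dA=1-(1+1/n)^{-2m}\ge3/4\qquad(m\ge n).
\]
Therefore
\[
d_n(f)^2\le C\sum_{m>n}|x_m|^2\le C\int_{O_n}|Jg|^2dA\le C|O_n|^{1-2/r}\|Jg\|_{L^r}^2 .
\]
The collar lies within distance $Cn^{-\alpha}$ of the rectifiable curve $\p\Om$, so $|O_n|\le Cn^{-\alpha}$.
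\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{omega}, $(I-T)\beta=\bar z-T\bar z\in\cH_+$. So $S1$, $Sz$, $\beta$, $S\beta$ and $(I\pm T)^{-1}f_1$ all belong to $\cH_+$. Choose $\theta\in(0,1/2]$ that works in Lemma \ref{lem:approx} for these six functions. Theorem \ref{thm:lambda} gives $|\lambda_n-\lambda|\le Cn^{-\theta}$. Since $\|T_n\|\le\kappa<1$, it follows that $\|\Lambda_{n,\lambda_n}-\Lambda_{n,\lambda}\|\le Cn^{-\theta}$ for large $n$. Next,
\[
\Lambda_{n,\lambda}=k^2I+\tfrac12(1-k^2)\big((I+T_n)^{-1}+(I-T_n)^{-1}\big).
\]
The function $(I\pm T_n)^{-1}f_1$ is the Galerkin solution of the coercive equation $(I\pm T)y=f_1$. By C\'ea's lemma, its error is at most $C\,d_n((I\pm T)^{-1}f_1)$.

Thus $\Lambda_{n,\lambda}f_1$ and $\Lambda_{n,\lambda_n}f_1$ converge at the rate $n^{-\theta}$ to the same limit. We have $\|f_m\|\le1$, and the limits of the entries \eqref{AB} were found in the proof of Theorem \ref{thm:jordan}. So for $t=\lambda_n$,
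\[
|(A_n)_{m1}-\delta_{m1}|+|(B_n)_{m1}-g_{m1}|\le Cn^{-\theta}\qquad\text{uniformly in }m\le n .
\]
For $m>n$ we have $|a_m|\le\gamma^{m+1}n^{-1/2}$. Hence \eqref{coeff} gives $|\gamma_n-\gamma|\le Cn^{-\theta}$, and $|\epsilon_n|\le Cn^{-\theta}/\delta$ on $|w|\ge\gamma+\delta$ for $0<\delta\le1$.

Take $\delta=n^{-s}/4$. As $s<\theta/2$, Lemma \ref{lem:rouche} applies for large $n$ at $w=(\gamma_n+n^{-s})\zeta$, and $|w'-\gamma\zeta|\le6\delta$. The H\"older continuity of $\Psi$ gives the boundary estimate.

Finally, by \eqref{residual}, $(\Sc_n)_{11}-4k|\Om|$ is comparable to $d_n(Tf_1)^2$. Since $Tf_1=-\sum\ov{g_{m1}}f_m$ and $U_i$ is an isomorphism, this is comparable to $\sum_{m>n}|g_{m1}|^2$. This proves \eqref{area}.
\end{proof}

\section{Extension to inclusions with holes}

A hole of positive area always invalidates the moment formula.

\begin{prop}\label{prop:holes}
Let $K$ be a full compact set and $E=K\setminus E'$, where $|E'|>0$ and $\ov{E'}\subset\intr K$. For the inclusion $(E,\lambda)$, we have $\lim\frac\lambda2(\Sc_n)_{11}>|E|$.
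\end{prop}
\begin{proof}
By \eqref{residual}, the limit exists and is at least $|E|$, with equality only if $\cB\chi_E\in\cH$. Lemma \ref{lem:inv} gives $\cB\chi_K\in\cH$. So equality would make $\cB\chi_{E'}$ a limit of polynomials in $L^2(E)$. Take a cycle $\Gamma$ in $\intr K\setminus\ov{E'}$ that winds once around each point of $\ov{E'}$. The convergence would be uniform on $\Gamma$. This contradicts $\oint_\Gamma z\,\cB\chi_{E'}\,dz=-2i|E'|\ne0$.
\end{proof}

\subsection{The outer boundary}

The exterior conformal mapping can still be found, from $\NN^{(2)}$ alone and with no knowledge of the conductivity. Put
\[
q_n(z)=z^n-\frac1{n+1}\sum_{l=1}^ny_lZ_l(z),\qquad y=\big(\NN^{(2)}_{[n]}\big)^{-1}\big(\NN^{(2)}_{m,n+1}\big)_{m=1}^n .
\]
The proof below adapts the standard argument for root asymptotics of orthogonal polynomials \cite{ST} to the inner product $(\cdot,\cdot)$.

\begin{theorem}\label{thm:outer}
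Let $\Om\neq\emptyset$ be any bounded connected open set, with hull $K$. Let $\mu$ have one sign, vanish off $K$, and be nonzero a.e.\ in $\Om$. Then
\[
\gamma=\lim_{n\to\infty}\bigg|\frac{\det\NN^{(2)}_{[n+1]}}{\det\NN^{(2)}_{[n]}}\bigg|^{1/(2n)},\qquad \Phi(z)=\lim_{n\to\infty}q_n(z)^{1/n}.
\]
The second limit holds locally uniformly outside some disk, for the branch asymptotic to $z$.
\end{theorem}
\begin{proof}
By \eqref{gram}, $q_n$ is the monic polynomial of degree $n$ orthogonal to $V_n$. The quotient of determinants equals $4(n+1)^2r_n^{2n}$, where $r_n^{2n}=(q_n,q_n)$. Comparing $q_n$ with the monic polynomial $F_{n+1}'/(n+1)$ and using $\|f_{n+1}\|\le1$, we get $\limsup r_n\le\gamma$.

If $q_n=(z-\zeta)p$, then $\zeta(p,p)=(zp,p)$. So the zeros of all $q_n$ lie in a fixed disk. Any subsequence thus has a further subsequence along which $r_n\to r\le\gamma$ and $\frac1n\log|q_n|\to u$ in $L^1_{\rm loc}$ and a.e. Here $u(z)=\int\log|z-\zeta|\,d\nu(\zeta)$ for a probability measure $\nu$ on that disk.

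Since $\sum n^{-2}r_n^{-2n}[q_n,q_n]<\infty$, we have $|q_n(z)|=O(nr_n^n)$ for a.e.\ $z\in\Om$. Hence $r>0$ and $u\le\log r$ a.e.\ in $\Om$, and then everywhere in $\Om$ by subharmonicity. A connected set with more than one point is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ran}. So $u\le\log r$ on $\ov\Om\supset\p K$.

The function $u-\log|\Phi|$ is subharmonic off $K$, including at infinity, where it vanishes. Its upper limits on $\p K$ are at most $\log(r/\gamma)\le0$. The maximum principle gives $r=\gamma$ and $u=\log|\Phi|$ off $K$. Both assertions follow.
\end{proof}

\subsection{Removal of a layer}

Passing from exterior data to data inside a known interface is a familiar idea \cite{Garde,Ikehata}. Here it takes the form of a M\"obius transformation. Let $K$ be a full compact set, $T=T_K$, and let $\mu$ be any contrast vanishing off $K$. Put $W_\mu=\cP\mu(I+T\mu)^{-1}$, a real-linear operator on $\cA(K)$. By \eqref{rep1},
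\[
2\Re\la W_\mu h',\ell'\ra=M(\Re h,\Re\ell).
\]
Once $K$ is known, the GPTs of $\mu$ and the operator $W_\mu$ therefore determine each other.

\begin{lemma}\label{lem:mobius}
The operator $Y_\mu=W_\mu(I-TW_\mu)^{-1}$ exists and $\|Y_\mu\|\le\|\mu\|_\infty$. If $-1<k<1$ and $\mu'=\chi_K(\mu-k)/(1-k\mu)$, then
\begin{equation}\label{mobius}
Y_{\mu'}=(Y_\mu-kI)(I-kY_\mu)^{-1},\qquad W_{\mu'}=Y_{\mu'}(I+TY_{\mu'})^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
For $g\in\cA(K)$, the function $f=(I+\cP^\perp T\mu)^{-1}g$ is the unique solution of
\[
\cP f=g,\qquad \cP^\perp(f+T\mu f)=0 .
\]
Define $Yg=\cP\mu f$. By Lemma \ref{lem:inv}, $\|\cP^\perp\mu f\|=\|\cP^\perp f\|$. Hence
\[
\|Yg\|^2=\|\mu f\|^2-\|\cP^\perp f\|^2\le\|\mu\|_\infty^2\|g\|^2.
\]
Also $f+T\mu f=(I+TY)g$, so $W_\mu=Y(I+TY)^{-1}$. It follows that $I-TW_\mu=(I+TY)^{-1}$ and $Y=Y_\mu$. The same argument for $\mu'$ gives the second formula in \eqref{mobius}.

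Put $\tilde f=(1-k\mu)f$, so that $\mu'\tilde f=(\mu-k)f$. Since $T^2\cP^\perp=\cP^\perp$,
\[
\cP^\perp(\tilde f+T\mu'\tilde f)=(I-kT)\cP^\perp(f+T\mu f)=0 .
\]
Therefore $Y_{\mu'}\cP\tilde f=\cP\mu'\tilde f$, that is, $Y_{\mu'}(I-kY)g=(Y-kI)g$.
\end{proof}

Part (a) of the next theorem is a Christoffel function test, in the spirit of \cite{BH,GPSS}.

\begin{theorem}\label{thm:strip}
Let $(E,\lambda)$ be a homogeneous inclusion such that $E=\intr\ov E$ and $\p E$ consists of finitely many disjoint Jordan curves of zero area, nested in any way. Let $K$ be the hull of $E$, and put $E'=K\setminus\ov E$.
\begin{itemize}
\item[\rm(a)] With $v_n=(Z_1,\dots,Z_n)^T$, the set $K$ is the closure of
\[
\Big\{z:\ \sup_n\big|v_n(z)^T\big(\NN^{(2)}_{[n]}\big)^{-1}\ov{v_n(z)}\big|<\infty\Big\}.
\]
\item[\rm(b)] $\lambda$ has the sign of $\NN^{(2)}_{11}$, and $|\lambda|=1/(2\|Y_\mu\|)$.
\item[\rm(c)] Formula \eqref{mobius} with $k=1/(2\lambda)$ gives the GPTs of $(E',-\lambda)$. They vanish if and only if $E'=\emptyset$.
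\end{itemize}
The set $E'$ is of the same kind as $E$ and has fewer boundary curves. So finitely many repetitions recover $E$.
\end{theorem}
\begin{proof}
By \eqref{gram}, the $n$th term in (a) is the maximum of $|p(z)|^2/(4(p,p))$ over nonzero $p\in V_n$. For $z\notin K$ it is unbounded by Runge's theorem. For $z\in\intr K$ it is bounded, by Cauchy's formula on a cycle in $E$ that surrounds $z$. This proves (a).

Since $\mu'=-k\chi_{E'}$ a.e., (c) follows from Lemma \ref{lem:mobius} and \eqref{gram}.

The set $\ov{E'}$ is a compact subset of $\intr K$. By Montel's theorem, $W_{\mu'}=\cP(I+\mu'T)^{-1}\mu'$ is compact on $\cA(K)$. Hence so are $Y_{\mu'}$ and $Y_\mu-kI=Y_{\mu'}(I-kY_\mu)$. As $\cA(K)$ has infinite dimension, $\|Y_\mu\|\ge|k|$. Lemma \ref{lem:mobius} gives the reverse inequality, and \eqref{gram} gives the sign.
\end{proof}

\section{Conclusion}

The inversion formula of \cite{CHKL} holds for every Jordan domain, and its finite sections converge. The implicit equation for the conductivity can be replaced by the closed formula \eqref{lambda}. Both facts rest on the invariance of the closure of the polynomials, which also gives the area moments of any admissible family of inclusions.

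All results concern exact data; we have not studied noise or carried out numerical experiments. The exponent $\theta$ in Theorem \ref{thm:rate} is not optimized. For inclusions with holes, Theorem \ref{thm:strip} needs new limiting processes at each layer, and we prove no rate for it. It would be interesting to find a substitute for \eqref{moments} when the contrast changes sign.

\end{document}
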